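# A short proof of the strong Feller property for SDEs driven by multiplicative cylindrical stable noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulczycki, Ryznar and Sztonyk proved a Hölder estimate for the semigroup of $dX_t=A(X_{t-})\,dZ_t$, where $Z$ is a cylindrical $\alpha$-stable process and $\alpha\in(0,1)$. We give an elementary proof of their theorem at full strength. It uses one Euler step, scaling and dominated convergence. As by-products, we extend the estimate to uniformly continuous $A$ and recover the second theorem of their paper.

## 1. Introduction

Let $\alpha\in(0,1)$. Let $Z=(Z^{(1)},\dots,Z^{(d)})$ be a Lévy process with independent coordinates and $\mathbb E e^{i\xi Z^{(j)}_t}=e^{-t|\xi|^\alpha}$. Let $A(x)=(a_{ij}(x))$ be a $d\times d$ matrix such that, for all $x,y\in\mathbb R^d$,

$$
|a_{ij}(x)|\le\eta_1,\qquad \det A(x)\ge\eta_2,\qquad |a_{ij}(x)-a_{ij}(y)|\le\eta_3|x-y|, \tag{1}
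$$

where $\eta_1,\eta_2,\eta_3>0$. Let $X^x$ solve

$$
dX_t=A(X_{t-})\,dZ_t,\qquad X_0=x, \tag{2}
$$

and put $P_tf(x)=\mathbb Ef(X^x_t)$.

**Theorem** ([KRS, Theorem 1.1]). *Assume (1), and let $\gamma\in(0,\alpha)$ and $\tau>0$. There is $c=c(\tau,\alpha,d,\eta_1,\eta_2,\eta_3,\gamma)$ such that*

$$
|P_tf(x)-P_tf(y)|\le c\,t^{-\gamma/\alpha}|x-y|^\gamma\|f\|_\infty \tag{3}
$$

*for all $t\in(0,\tau]$, all $x,y\in\mathbb R^d$ and all bounded Borel $f$.*

### Previous work

I know of two methods that give estimates of this kind for (2).

- **The parametrix method.** The original proof [KRS] constructs a heat kernel for truncated noise by Levi's method. It then restores the large jumps and identifies the resulting semigroup through an approximate maximum principle and a martingale problem. The method was extended to more general models in [KR], [KKS] and [KKR]. In particular, [KKR] allows Hölder continuous $A$ and states (3) with $t^{-\gamma'/\alpha}$, for any $\gamma'\in(\gamma,\alpha)$, in place of $t^{-\gamma/\alpha}$.
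- **Littlewood–Paley theory.** Chen, Hao and Zhang [CHZ] give the shortest earlier proof that I know, and the strongest result for Lipschitz $A$. They treat all $\alpha\in(0,2)$ and reach every order of regularity below $\alpha+\min(\alpha,1)$. They use weighted bounds on dyadic blocks of the frozen heat kernel, estimates under Lipschitz changes of variables, and a priori Besov estimates for the Kolmogorov equation.

Related elliptic Hölder estimates are due to Bass and Chen [BC2] for continuous coefficients, and to Fernández-Real and Ros-Oton [FR] for coefficients of small oscillation. The coupling proof of Liang and Wang [LW, Theorem 1.1] assumes that the Lévy measure has an absolutely continuous component, which excludes $Z$.

### What is new

The main contribution is the proof in Section 2. It uses no density or generator of $X$, no truncation of jumps, no frequency decomposition and no result from the papers above. It does not recover the larger range of exponents in [CHZ].

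Its constant depends on $A$ only through bounds on $A$ and $A^{-1}$ and a modulus of continuity. This gives (3) for uniformly continuous $A$ (Corollary 4), which to my knowledge is new.

The idea is as follows. Start two solutions at distance $r$ and run them until the noise has size $Kr$, where $K$ is large. With $A$ frozen, this multiplies the difference quotient of a $\gamma$-Hölder function by $O(K^{\gamma-1})$. Freezing $A$ moves each solution by only $o(r)$, which costs $o(r^\gamma)$. So the Hölder seminorm of $P_tf$ at small distances is at most a quarter of the seminorm at a slightly earlier time, and it can be absorbed.

Comparison with one frozen Euler step was used by Fournier and Printems [FP], and with Hölder test functions by Debussche and Fournier [DF], to prove existence of densities. Absorbing a weighted seminorm is a classical device in Schauder and Cordes–Nirenberg theory; see [Si] and [FR].

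## 2. Proof of the theorem

Fix $\gamma\in(0,\alpha)$ and write

$$
[g]=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^\gamma}.
$$

By (1) and Cramer's rule, there is $\Lambda=\Lambda(d,\eta_1,\eta_2)$ such that, in operator norm,

$$
\|A(x)\|\le\Lambda,\qquad\|A(x)^{-1}\|\le\Lambda,\qquad \|A(x)-A(y)\|\le\omega(|x-y|), \tag{4}
$$

where $\omega(r)=\min(Lr,2\Lambda)$ and $L=d\eta_3$.

We use three textbook facts; see [Sa], [K] and [P], respectively.

**(F1)** Since $\alpha<1$, the process $Z$ is the sum of its jumps. Its variation $V_t=\sum_{u\le t}|\Delta Z_u|$ is an $\alpha$-stable subordinator with Lévy measure $m(dv)=c_{\alpha,d}\,v^{-1-\alpha}dv$ on $(0,\infty)$. We have $\mathbb EV_1^\gamma<\infty$. For $s=R^\alpha$, the variables $Z_s$ and $V_s$ have the laws of $RZ_1$ and $RV_1$.

**(F2)** For Borel $\phi\ge0$ with $\phi(0)=0$, Campbell's formula gives

$$
\mathbb E\prod_{u\le t}\bigl(1+\phi(\Delta V_u)\bigr)=\exp\Bigl(t\int\phi\,dm\Bigr).
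$$

**(F3)** The Lipschitz equation (2) has a unique strong solution, and $P_{s+t}=P_sP_t$. By (F1), the equation reads pathwise

$$
X^x_t=x+\sum_{u\le t}A(X^x_{u-})\Delta Z_u.
$$

### Lemma 1 (smoothing by the noise)

*There is $C_0=C_0(\alpha,\gamma,d)$ such that, for all bounded $g$ with $[g]<\infty$ and all $h\in\mathbb R^d$,*

$$
|\mathbb Eg(Z_1+h)-\mathbb Eg(Z_1)|\le C_0[g]\,|h|.
$$

*Proof.* By changing one coordinate at a time and conditioning on the other coordinates of $Z_1$, we may assume $d=1$.

Let $p$ be the density of $Z_1$. Up to a constant, $p'$ is the Fourier transform of $\psi(\xi)=\xi e^{-|\xi|^\alpha}$. The function $\psi'$ is absolutely continuous and $\psi,\psi',\psi''\in L^1$. Two integrations by parts therefore give $|p'(z)|\le C/(1+z^2)$. Since $\int p'=0$,

$$
\Bigl|\frac{d}{dh}\int g(z)p(z-h)\,dz\Bigr|
=\Bigl|\int\bigl(g(h+z)-g(h)\bigr)p'(z)\,dz\Bigr|
\le C[g]\int\frac{|z|^\gamma}{1+z^2}\,dz .
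$$

The last integral is finite because $\gamma<1$. ∎

### Lemma 2 (contraction)

*There are $K\ge1$ and $r_0>0$, depending only on $\alpha,\gamma,d,\Lambda,\omega$, with the following property. If $0<r=|x-y|\le r_0$ and $s=(Kr)^\alpha$, then for all bounded $g$ with $[g]<\infty$,*

$$
|P_sg(x)-P_sg(y)|\le\tfrac14[g]\,r^\gamma .
$$

*Proof.* Let $K\ge1$ and $R=Kr$, so that $s=R^\alpha$. We freeze the coefficient at $x$ for both solutions.

For $z\in\{x,y\}$ and $u\le s$ we have $|X^z_u-x|\le R+\Lambda V_s$. Hence

$$
|X^z_s-z-A(x)Z_s|=\Bigl|\sum_{u\le s}\bigl(A(X^z_{u-})-A(x)\bigr)\Delta Z_u\Bigr|\le\omega(R+\Lambda V_s)\,V_s .
$$

By scaling,

$$
|P_sg(z)-\mathbb Eg(z+A(x)Z_s)|\le[g]\,R^\gamma\varepsilon(R), \tag{5}
$$

where

$$
\varepsilon(R)=\mathbb E\bigl[\omega(R+\Lambda RV_1)^\gamma\,V_1^\gamma\bigr].
$$

The function $\omega$ is bounded, $\omega(0+)=0$, and $\mathbb EV_1^\gamma<\infty$. Dominated convergence gives $\varepsilon(R)\to0$ as $R\to0$.

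Next apply Lemma 1 to $\tilde g(v)=g(x+RA(x)v)$ and $h=R^{-1}A(x)^{-1}(y-x)$. Here $[\tilde g]\le(\Lambda R)^\gamma[g]$ and $|h|\le\Lambda/K$, so

$$
|\mathbb Eg(y+A(x)Z_s)-\mathbb Eg(x+A(x)Z_s)|\le C_0\Lambda^{1+\gamma}K^{-1}[g]\,R^\gamma. \tag{6}
$$

Adding (6) and the two cases of (5), we get

$$
|P_sg(x)-P_sg(y)|\le\Bigl(C_0\Lambda^{1+\gamma}K^{\gamma-1}+2K^\gamma\varepsilon(Kr)\Bigr)[g]\,r^\gamma .
$$

Choose $K$ so that the first term in the parentheses is at most $1/8$. Then choose $r_0$ so that the second is at most $1/8$ for all $r\le r_0$. ∎

The last lemma only ensures that the quantity to be absorbed is finite. Its bound does not enter the final constant.

### Lemma 3 (finiteness)

*If $f$ is bounded and $[f]<\infty$, then $\sup_{t\le\tau}[P_tf]<\infty$.*

*Proof.* The distance $D_t=|X^x_t-X^y_t|$ satisfies

$$
D_t\le|x-y|+L\sum_{u\le t}D_{u-}\Delta V_u.
$$

Iterate this inequality. The remainder after $n$ steps is at most $(\sup_{u\le t}D_u)(LV_t)^n/n!$, which tends to $0$. Thus

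$$
D_t\le|x-y|\sum_{n\ge0}L^n\!\!\sum_{u_1<\dots<u_n\le t}\!\!\Delta V_{u_1}\cdots\Delta V_{u_n}
=|x-y|\prod_{u\le t}(1+L\Delta V_u).
$$

Since $|P_tf(x)-P_tf(y)|\le[f]\,\mathbb ED_t^\gamma$, (F2) gives

$$
[P_tf]\le[f]\exp\Bigl(t\int_0^\infty\bigl((1+Lv)^\gamma-1\bigr)\,m(dv)\Bigr).
$$

The integral converges at $0$ because $\alpha<1$, and at $\infty$ because $\gamma<\alpha$. ∎

### Conclusion

First let $f$ be Lipschitz with $\|f\|_\infty\le1$. Then $[f]<\infty$, so by Lemma 3,

$$
M:=\sup_{0<t\le\tau}t^{\gamma/\alpha}[P_tf]<\infty .
$$

Fix $t\in(0,\tau]$ and $x\ne y$. Put $r=|x-y|$, $s=(Kr)^\alpha$ and

$$
Q=t^{\gamma/\alpha}r^{-\gamma}|P_tf(x)-P_tf(y)|.
$$

*Case 1: $r\le r_0$ and $s\le t/2$.* Lemma 2 with $g=P_{t-s}f$ gives

$$
Q\le\tfrac14\,t^{\gamma/\alpha}[P_{t-s}f]\le\tfrac14\Bigl(\frac t{t-s}\Bigr)^{\gamma/\alpha}M\le\frac M2 .
$$

*Case 2: $r>r_0$ or $s>t/2$.* Then $t/r^\alpha\le N:=\max(\tau r_0^{-\alpha},\,2K^\alpha)$. Since $|P_tf|\le1$, we get $Q\le2N^{\gamma/\alpha}$.

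Taking the supremum over $t,x,y$ gives $M\le\max(M/2,\,2N^{\gamma/\alpha})$. Since $M$ is finite,

$$
M\le c:=2N^{\gamma/\alpha}.
$$

This is (3) for Lipschitz $f$, and $c$ depends only on $\tau,\alpha,d,\eta_1,\eta_2,\eta_3,\gamma$.

Now let $f$ be Borel with $\|f\|_\infty\le1$, and fix $t,x,y$. Let $\mu$ be the sum of the laws of $X^x_t$ and $X^y_t$. Choose Lipschitz functions $f_n$ with $|f_n|\le1$ and $f_n\to f$ in $L^1(\mu)$. Letting $n\to\infty$ in (3) for $f_n$ gives (3) for $f$. By homogeneity, the theorem follows. ∎

## 3. Two by-products

Nothing in this section is needed for the theorem.

### 3.1. Uniformly continuous coefficients

Here we use the theorem of Bass and Chen [BC1]. It states that if $A$ is bounded, continuous and invertible at every point, then (2) has a unique weak solution for each $x$. Its law is the unique solution of the martingale problem for

$$
\mathcal K\varphi(x)=\sum_{j=1}^d\int_{\mathbb R}\bigl(\varphi(x+wA(x)e_j)-\varphi(x)\bigr)\,\nu(dw),\qquad\varphi\in C_b^2(\mathbb R^d),
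$$

where $\nu$ is the Lévy measure of $Z^{(1)}$.

**Corollary 4.** *In place of (1), assume (4) for some bounded nondecreasing $\omega$ with $\omega(0+)=0$. Then the weak solution of (2) satisfies (3) with $c=c(\tau,\alpha,\gamma,d,\Lambda,\omega)$.*

*Proof.* Lemma 2 used only these properties of $\omega$. Lipschitz continuity was needed only for (F3) and Lemma 3. So Section 2 proves the claim for every Lipschitz $A$ satisfying (4), with $c$ independent of the Lipschitz constant.

In general, let $A_n$ be mollifications of $A$. They are Lipschitz and converge uniformly to $A$. For large $n$ they satisfy (4) with $2\Lambda$ and the same $\omega$. Hence their semigroups $P^n_t$ satisfy (3) with a common constant.

The corresponding solutions started at $x$ obey $|X^n_t-X^n_s|\le\Lambda(V_t-V_s)$ for $s\le t$. They are therefore tight in the Skorokhod space, by Aldous's criterion. For $\varphi\in C_b^2$, the function $\mathcal K\varphi$ is bounded and continuous, and the generators $\mathcal K_n$ satisfy

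$$
\|\mathcal K_n\varphi-\mathcal K\varphi\|_\infty\le d\int\min\Bigl(2\|\varphi\|_\infty,\ |w|\,\|\nabla\varphi\|_\infty\sup_z\|A_n(z)-A(z)\|\Bigr)\nu(dw)\to0 .
$$

So every limit point solves the martingale problem for $\mathcal K$, and $X^n$ converges in law to $X^x$.

Since $X^x$ almost surely does not jump at a fixed time, $P^n_tf(x)\to P_tf(x)$ for bounded continuous $f$. This gives (3) for such $f$. The extension to Borel $f$ is as before. ∎

### 3.2. The second theorem of [KRS]

**Corollary 5** ([KRS, Theorem 1.2]). *Assume (1), and let $\beta\in(0,\alpha/d)$. For $t\in(0,\tau]$, $x\in\mathbb R^d$ and bounded integrable Borel $f$,*

$$
|P_tf(x)|\le C\,t^{-\beta d/\alpha}\|f\|_\infty^{1-\beta}\|f\|_1^\beta,
$$

*where $C=C(\tau,\alpha,d,\eta_1,\eta_2,\eta_3,\beta)$.*

*Proof.* Call a jump *big* if $|\Delta Z|>1/(2L)$. Big jumps arrive at a finite rate $\lambda$, independently of the other jumps. Define $Y^x,U_t,W$ in the same way as $X^x,P_t,V$, but with the big jumps deleted from $Z$. Pathwise Picard iteration defines $Y^x$ for all $x$ simultaneously.

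*Step 1: $U_t$ is bounded on $L^1$.* Put $D_u=|Y^x_u-Y^y_u|$. Since $L\Delta W_u\le1/2$, we have $D_{u-}\le2D_u$. Therefore

$$
D_s\le D_t+2L\sum_{s<u\le t}D_u\Delta W_u\qquad(s\le t).
$$

Iterating as in Lemma 3 gives $|x-y|\le e^{2LW_t}D_t$. So $x\mapsto Y^x_t$ has an $e^{2LW_t}$-Lipschitz inverse on its range, and

$$
\int|f(Y^x_t)|\,dx\le e^{2dLW_t}\|f\|_1.
$$

By (F2), $\mathbb Ee^{2dLW_\tau}<\infty$. Hence $\|U_tf\|_1\le C\|f\|_1$ for $t\le\tau$.

*Step 2: $U_t$ maps $L^1$ to $L^\infty$.* The processes $X^x$ and $Y^x$ agree until the first big jump, so $\|U_sg-P_sg\|_\infty\le2\lambda s\|g\|_\infty$. Combine this with (3), taking $\gamma=\alpha/2$, $s=t/2$ and $g=U_{t/2}f$. For $|x-y|\le\theta t^{1/\alpha}$ we get

$$
|U_tf(x)|\le|U_tf(y)|+(2c\,\theta^{\alpha/2}+2\lambda t)\,\|U_{t/2}f\|_\infty .
$$

Choose $\theta>0$ and $t_0\in(0,\tau]$ with $2c\,\theta^{\alpha/2}+2\lambda t_0\le2^{-1-d/\alpha}$. Average over $y$ in the ball $B(x,\theta t^{1/\alpha})$ and use Step 1. For $t\le t_0$ this gives

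$$
t^{d/\alpha}\|U_tf\|_\infty\le C\|f\|_1+\tfrac12\,(t/2)^{d/\alpha}\|U_{t/2}f\|_\infty .
$$

The supremum of the left side over $t\le t_0$ is finite, so the last term can be absorbed. Thus $\|U_tf\|_\infty\le Ct^{-d/\alpha}\|f\|_1$ for $t\le t_0$. Since $\|U_tf\|_\infty$ is nonincreasing in $t$, the bound holds for all $t\le\tau$ with a larger $C$.

*Step 3: restoring the big jumps.* Let $S$ be the time elapsed at time $t$ since the last big jump, with $S=t$ if there has been none. Then $S$ has the law of the minimum of $t$ and an exponential variable of rate $\lambda$. Put $q=\beta d/\alpha<1$.

Condition on the big jumps and use the Markov property at time $t-S$. Step 2 and the bound $\|U_Sf\|_\infty\le\|f\|_\infty$ give

$$
|P_tf(x)|\le\mathbb E\|U_Sf\|_\infty\le C\|f\|_\infty^{1-\beta}\|f\|_1^\beta\;\mathbb ES^{-q}.
$$

Finally, $\mathbb ES^{-q}\le t^{-q}+\lambda t^{1-q}/(1-q)\le Ct^{-q}$. ∎
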